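\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{df}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\sT}{\mathsf T}
\newcommand{\sZ}{\mathsf Z}

\begin{document}

\title{On the range of King's conjecture for toric varieties with Picard number three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the combinatorial types of smooth, complete toric varieties with Picard number three for which every variety of that type has a full, strongly exceptional collection of line bundles. The answer is given by three inequalities. We also prove that all toric Fano manifolds with Picard number three and dimension at most $18$ have such a collection, and that this fails in every dimension at least $19$.
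\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth, complete toric variety over an algebraically closed field of characteristic zero. A full, strongly exceptional collection identifies the bounded derived category $D^b(X)$ with the derived category of a finite dimensional algebra \cite{Bo}. When the collection consists of line bundles, this algebra can be read from the fan. King \cite{Ki} proposed the following.

\begin{con}\label{king}
Every smooth, complete toric variety has a full, strongly exceptional collection of line bundles.
\end{con}

Hille and Perling \cite{HP} found a surface for which this is false. Micha\l ek \cite{Mi} showed that it also fails for $\mathbb P^n$ blown up in two points, $n>20$, which has Picard number three. Costa and Mir\'o-Roig proposed a weaker statement, see also \cite{BH}.

\begin{con}\label{fano}
Every smooth toric Fano variety has a full, strongly exceptional collection of line bundles.
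\end{con}

This is true up to dimension four \cite{Ue,PN}. Efimov \cite{Ef} disproved it in Picard number three. His examples have no full exceptional collection of line bundles at all, and the smallest explicit one has dimension $419$.

Both conjectures hold if the primitive collections of the fan are disjoint, in particular if the Picard number is at most two \cite{CM1}. The remaining varieties with Picard number three were classified by Batyrev \cite{Ba}. Each is given by a \emph{type} $(p_0,\dots,p_4)$, which describes the combinatorics of the fan, and by nonnegative integers $b_j,c_i$. Extending \cite{DLM,CM2}, Laso\'n and Micha\l ek \cite{LM} proved Conjecture \ref{king} for $p_1=p_3=p_4=1$. Hara \cite{Ha} proved it for toric blow-ups of varieties with Picard number two along centres of codimension at most three. This covers the types with $p_1=1$, $p_3+p_4\le3$ and those with $p_4=1$, $p_1+p_2\le 3$.

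Our first aim is to find all types for which such a theorem holds. In Section \ref{main} we prove that Conjecture \ref{king} holds for every variety of type $(p_0,\dots,p_4)$ if and only if
\begin{equation}\label{star}
p_4\le p_1+p_2,\qquad p_1\le p_3+p_4,\qquad p_2p_3\le (p_1+1)p_2+(p_4+1)p_3.
\end{equation}
Under these inequalities we give an explicit collection. If one of them fails, there is no collection as soon as $\sum b_j$ and $\sum c_i$ are at least $p_0+p_1+p_4$ (Theorem \ref{mainthm}).

Our second aim is to find the dimension in which Conjecture \ref{fano} breaks down for Picard number three. In Section \ref{sfano} we show that it holds up to dimension $18$ and fails in each larger dimension (Theorem \ref{fanothm}). This needs a second construction, which works for some small parameters outside \eqref{star}. For types violating \eqref{star} we do not decide every value of the parameters, and our negative results concern only strongly exceptional collections.

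We rely on the description of acyclic line bundles from \cite{LM} and, as in that paper, prove fullness by Koszul complexes. Choosing line bundles in a strip parallel to the canonical class is an idea of Borisov and Hua \cite{BH}. Twisting the layers of a collection to make it strong goes back to \cite{CM1}. Counting a collection modulo a sublattice of the Picard group appears, for Picard number two, in \cite{AW}. Our Fano counterexamples are modelled on the varieties of \cite{Ef}. The new tools are the cuts of Subsection \ref{sscuts} and the description of collections of maximal length in Subsection \ref{ssmax}.

\section{Preliminaries}

\subsection{Full, strongly exceptional collections}

We identify line bundles with their classes in $\Pic X$, written additively. A class is \emph{acyclic} if its higher cohomology vanishes. A sequence $E_1,\dots,E_l$ of classes is \emph{strongly exceptional} if all $E_i-E_j$ are acyclic and $E_i-E_j$ is not effective for $i<j$. It is \emph{full} if it generates $D^b(X)$ as a triangulated category.

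\begin{df}
A finite set $\cE\subset\Pic X$ is \emph{compatible} if all its \emph{differences} $E-E'$, where $E,E'\in\cE$, are acyclic.
\end{df}

Effectivity is a partial order on $\Pic X$, so the compatible sets are exactly those that can be ordered into strongly exceptional collections. A full one has $\operatorname{rk}K_0(X)$ elements, and this rank is the number of maximal cones of the fan. A set that generates all line bundles is full \cite{BHo}.

\subsection{Toric varieties with Picard number three}

A \emph{primitive collection} is a minimal set of ray generators that does not span a cone.

\begin{thm}[{\cite[Theorems 5.7 and 6.6]{Ba}}]
A smooth, complete toric variety with Picard number three has either three disjoint primitive collections or five primitive collections. In the second case the ray generators split into nonempty sets
$$X_0=\{v_i\},\quad X_1=\{y_i\},\quad X_2=\{z_i\},\quad X_3=\{t_j\},\quad X_4=\{u_i\}$$
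of sizes $p_0,\dots,p_4$, the primitive collections are $X_i\cup X_{i+1}$ for $i\in\Z/5$, and the primitive relations are
\begin{gather*}
\textstyle\sum v_i+\sum y_i-\sum c_iz_i-\sum(b_j+1)t_j=0,\\
\textstyle\sum y_i+\sum z_i-\sum u_i=0,\\
\textstyle\sum z_i+\sum t_j=0,\\
\textstyle\sum t_j+\sum u_i-\sum y_i=0,\\
\textstyle\sum u_i+\sum v_i-\sum c_iz_i-\sum b_jt_j=0,
\end{gather*}
where $b_j,c_i$ are nonnegative integers and $c_1=0$. All such data occur.
\end{thm}

In the first case Conjecture \ref{king} holds by \cite{CM1}, so from now on $X$ is as in the second case. Its dimension is $\sum p_i-3$. We put
\begin{gather*}
\textstyle B=\sum b_j,\qquad C=\sum c_i,\qquad b=\max b_j,\qquad c=\max c_i,\\
N=p_2+p_3,\qquad M=p_0+p_1+p_4,\qquad r=p_1p_3+p_2p_3+p_2p_4 .
\end{gather*}
The degrees of the five relations, that is the sums of their coefficients, are $\delta_0,\delta_1,N,\delta_3,\delta_4$, where
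\begin{align*}
\delta_0&=p_0+p_1-p_3-B-C,&\delta_1&=p_1+p_2-p_4,\\
\delta_4&=p_0+p_4-B-C,&\delta_3&=p_3+p_4-p_1 .
\end{align*}
The anticanonical class is ample (respectively nef) exactly when all degrees are positive (respectively nonnegative) \cite{Ba}. Note that $\delta_1+\delta_3=N$, $\delta_0+\delta_3=\delta_4$ and $r=p_1N+p_2\delta_3$. With
\begin{equation}\label{Delta}
\Delta=r-(p_1+p_4+1)N=p_2\delta_3-(p_4+1)N=p_3\delta_1-(p_1+1)N,
\end{equation}
the inequalities \eqref{star} read $\delta_1\ge0$, $\delta_3\ge0$, $\Delta\le0$.

A maximal cone is obtained by omitting one element from each of $X_i$, $X_{i+1}$, $X_{i+3}$ for some $i$. Hence
\begin{equation}\label{rank}
\operatorname{rk}K_0(X)=p_0r+p_1p_4N .
\end{equation}

\begin{thm}[{\cite[Section 3.2]{LM}}]\label{forb}
A class fails to be acyclic if and only if it is represented by an invariant divisor whose set of negative coefficients is the union of exactly two, three or five cyclically consecutive sets $X_i$.
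\end{thm}

\section{First results and methods}

\subsection{Classes with higher cohomology}

From now on $v,y,z_i,t_j,u$ denote the classes of the invariant prime divisors. The coefficients in the third, first and fifth relation give coordinates $(s,m,n)$ on $\Pic X\cong\Z^3$, in which
\begin{gather*}
v=(0,1,1),\qquad y=(0,1,0),\qquad u=(0,0,1),\\
z_i=(1,-c_i,-c_i),\qquad t_j=(1,-b_j-1,-b_j).
\end{gather*}
We also use the classes
\begin{gather*}
\textstyle P=p_1y+\sum z_i=(p_2,\,p_1-C,\,-C),\\
\textstyle P'=p_4u+\sum t_j=(p_3,\,-p_3-B,\,p_4-B).
\end{gather*}
The canonical class $K$ satisfies $-K=P+P'+p_0v=(N,\delta_0,\delta_4)$.

We call $s$ the \emph{level} and put $d=m-n$. A \emph{column} is a coset of $\Z v$, and we label it by the pair $(s,d)$. Translation by $P$ adds $(p_2,p_1)$ to this label, and translation by $-K$ adds $(N,-\delta_3)$. All intervals below are intervals of integers.

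Let $S$ be the monoid generated by $y$, $-u$ and all $z_i$, $-t_j$. Put
$$\Theta=\{P+H+jv:\ H\in S,\ j\le0\text{ or }j\ge p_0\}.$$
Let $F\subset\Z^2$ be the set of pairs $(m,n)$ satisfying at least one of
\begin{enumerate}[(F1)]
\item $m\le-p_0-p_1$ and $m-n\le-p_1$,
\item $n\le-p_0-p_4$ and $m-n\ge p_4$,
\item $m\le-p_0-p_1$ and $n\le-p_0-p_4$.
\end{enumerate}
We also regard $F$ as a set of classes of level zero.

\begin{lem}\label{coh}
Let $G=(s,m,n)$.
\begin{enumerate}[(a)]
\item If $G\in\Theta$, then neither $-G$ nor $G+K$ is acyclic.
\item If $s\ge0$ and $(m,n)\in F$, then neither $G$ nor $K-G$ is acyclic. If $G$ is effective, then $K-G$ is not acyclic.
\item If $s>-N$ and $G$ is not acyclic, then $-G\in\Theta$, or $G-K\in\Theta$, or $G$ is the sum of an element of $F$ and a nonnegative combination of the $z_i,t_j$.
\item If $\min(m,n)\le1-M$, then $(m,n)\in F$.
\end{enumerate}
\end{lem}

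\begin{proof}
We sort the sets of negative coefficients in Theorem \ref{forb}. Those containing $X_2\cup X_3$ force $s\le-N$. The sets $X_1\cup X_2$ and $X_0\cup X_1\cup X_2$ together give exactly $-\Theta$. The sets $X_3\cup X_4$ and $X_3\cup X_4\cup X_0$ together give exactly $\Theta+K$. The sets $X_0\cup X_1$, $X_4\cup X_0$ and $X_4\cup X_0\cup X_1$ give the level zero classes satisfying (F1), (F2) and (F3) respectively, plus nonnegative combinations of the $z_i,t_j$. Passing from $G$ to $K-G$ replaces the set of negative coefficients by its complement. As $z_1=(1,0,0)$, this proves (a)--(c).

For (d) suppose that $m\le n$ and $m\le1-M$. If (F1) fails, then $n\le m+p_1-1\le-p_0-p_4$, so (F3) holds. The case $n\le m$ is symmetric.
\end{proof}

\subsection{Cuts}\label{sscuts}

\begin{df}
A \emph{cut} is a pair of subsets $\cI,\cJ\subset\Pic X$, invariant under translation by $K$, such that $\cI+S\subset\cI$, $\cJ-S\subset\cJ$, and every column $\gamma$ is of one of three kinds:
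\begin{itemize}
\item \emph{right}: contained in $\cI$ and disjoint from $\cJ$;
\item \emph{left}: contained in $\cJ$ and disjoint from $\cI$;
\item \emph{divided}: $\gamma\cap\cI=G+[0,\lambda)v$ and $\gamma\cap\cJ=G+[\lambda,p_0)v$ for some $G\in\gamma$ and $0<\lambda<p_0$.
\end{itemize}
We also require that on each level the columns with $d\gg0$ are right and those with $d\ll0$ are left, and that $\gamma-P$ is left whenever $\gamma$ is divided. The \emph{window} of the cut is
$$\cW=\{G:\ 0\le s(G)<N,\ G\in\cI,\ G-P\in\cJ\}.$$
\end{df}

A \emph{block} is a subset of one level that consists of $p_1$ consecutive points on each of $p_4$ consecutive lines $n=\mathrm{const}$.

\begin{prop}\label{crit}
Let $\cE$ be a finite subset of the window $\cW$ of a cut. Assume:
\begin{enumerate}[(E1)]
\item for each column $\gamma$, either $\gamma\cap\cE=\gamma\cap\cW$ or $\gamma\cap\cE$ contains $p_0$ consecutive classes;
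\item on each level $0\le s<N$ there is a block $Q$ with $Q+[0,p_0]v\subset\cE$;
\item no difference of level zero lies in $F$, and differences of positive level have $m>-p_0-p_1$ and $n>-p_0-p_4$.
\end{enumerate}
Then $\cE$ is compatible and full.
\end{prop}

\begin{proof}
\emph{Acyclicity.} The coordinates $m,n$ of $z_i,t_j$ are nonpositive, so (E3) excludes the last case of Lemma \ref{coh}(c). Thus a difference that is not acyclic gives $G_1,G_2\in\cW+\Z K$ with $G_2-G_1=P+H+jv$, where $H\in S$ and $j\notin(0,p_0)$. Then $G_1+H\in\cI$ and $G_1+H+jv=G_2-P\in\cJ$. Their common column must be divided, so $0<j<p_0$. This is a contradiction.

\emph{The window is generated.} If some invariant divisors have no common point on a subvariety, their Koszul complex is exact on it. After any twist, each of its two extreme terms is then generated by the other terms.

Let $Y$ be the intersection of the $p_0$ divisors from $X_0$. The sheaf $\cO_Y(G+p_0v)$ has a Koszul resolution by sums of the classes in $G+[0,p_0]v$. By (E2), $\cE$ generates $\cO_Y(G)$ for all $G$ in some block on each level $0\le s<N$. The divisors from $X_1$ have no common point on $Y$, and the same holds for $X_4$ and for $X_2\cup X_3$. The first of the three resulting complexes gives $\cO_Y(G)$ for all $G$ on the $p_4$ lines of each block. The second gives all $G$ on the levels $0\le s<N$, and the third gives all $G$. Now the resolution of $\cO_Y$ shows that a column is generated as soon as $p_0$ consecutive classes in it are. By (E1), $\cE$ generates $\cW$.

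\emph{All classes are generated.} We first work in the slab $0\le s<N$. Define a bijection $\Phi$ of the slab by $\Phi(G)=G+P$ for $s(G)<p_3$ and $\Phi(G)=G-P'$ for $s(G)\ge p_3$. A twisted Koszul complex of $X_1\cup X_2$ or $X_3\cup X_4$ has extreme terms $G$ and $\Phi(G)$. Each class $G'$ occurring in it lies in the slab and satisfies $G'-G\in S$ and $\Phi(G)-G'\in S$. The function $h=s+2d$ is positive on the generators of $S$.

We show by descending induction on $h$ that each column $\gamma$ of the slab which is not right is generated; note that $h$ is bounded above on these columns. Take $G\in\gamma$ with $\Phi(G)-P\in\cJ$. Every class $G'\ne G$ of the complex has $h(G')>h(G)$ and $G'-P\in\cJ$. If its column is right, then $G'\in\cW$. Otherwise $G'$ is generated by induction. So $G$ is generated. These classes $G$ form the set $\gamma\cap\cJ$ if $s<p_3$, and $(\gamma\cap\cJ)-p_0v$ if $s\ge p_3$. If $\gamma$ is left, this is all of $\gamma$. If $\gamma$ is divided, then together with $\gamma\cap\cI\subset\cW$ we obtain $p_0$ consecutive classes, hence again all of $\gamma$.

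In particular all classes of the slab with $h\ll0$ are generated. Ascending induction on $h$, using the same complexes to generate $\Phi(G)$, gives the whole slab. The Koszul complex of $X_2\cup X_3$ then gives all levels.
\end{proof}

\subsection{Collections of maximal length}\label{ssmax}

Let $\Gamma\subset\Pic X$ be the lattice generated by $P,P',p_0v$, or equivalently by $K,P,p_0v$. In the coordinates $(s,d)$ we have $P=(p_2,p_1)$ and $P'=(p_3,-p_3-p_4)$, so $\Gamma$ has index $p_0r$. This is the first summand of \eqref{rank}.

\begin{lem}\label{gamma}
If $D=jP+lP'+ip_0v$ is a difference of a compatible set, then $j=l=0$ or $jl>0$.
\end{lem}

\begin{proof}
Otherwise, up to sign, either $j\ge1$, $l\le0$ and $D\in\Theta$, or $j\ge0$, $l\le-1$ and $D-K\in\Theta$. Both contradict Lemma \ref{coh}(a).
\end{proof}

For a finite set $\cE$ put $\cH=\cE+\Z K$. We call a column \emph{empty} if it misses $\cH$, and \emph{heavy} if it contains classes $G,G+lv\in\cH$ with $l\ge p_0-1$. Consider the following conditions.
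\begin{enumerate}[(H1)]
\item The map $\cE\to\Pic X/\Gamma$ is surjective.
\item Every level has a heavy column.
\item If $G,G'\in\cH$ and $|s(G'-G)-p_2|\le1$, then $G'-G\notin\Theta$.
\item If $G,G'\in\cH$ have the same level, then $G'-G\notin F$.
\end{enumerate}
Let $L_s$ and $R_s$ be the least and the greatest $d$ for which $(s,d)$ is heavy. We call the column $(s,d)$ \emph{split} if $R_{s+p_2}-p_1<d<L_s$.

\begin{lem}\label{structure}
Assume (H1)--(H4).
\begin{enumerate}[(a)]
\item For a split column $\gamma$ there are $G\in\gamma$ and $0<\lambda<p_0$ such that
$$\gamma\cap\cH=G+[0,\lambda)v,\qquad \gamma\cap(\cH-P)=G+[\lambda,p_0)v .$$
\item We have $L_s-L_{s+1}\in\{0,1\}$ and $R_s\ge R_{s+1}$. Consequently $\delta_1,\delta_3\ge0$.
\item Modulo $K$ there are at least $\Delta$ split columns. If there are exactly $\Delta$, then $R_s-L_s=p_1+p_4$ for all $s$.
\end{enumerate}
\end{lem}

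\begin{proof}
Let $H\in S$ with $|s(H)|\le1$. By (H3), if $G$ and $G+P+H+jv$ lie in $\cH$, then $0<j<p_0$. Therefore
\begin{equation}\label{heavy}
\text{if one of the columns $\gamma$, $\gamma+P+H$ is heavy, the other is empty.}
\end{equation}

(a) Take for $H$ the nonnegative multiples of $y$. We get $R_{s+p_2}<L_s+p_1$. Moreover, if $\gamma=(s,d)$ satisfies $d\ge L_s$, then $\gamma+P$ is empty and satisfies the same inequality on its own level. Hence $\gamma+jP$ is empty for all $j\ge1$. In the same way $d\le R_s$ implies that $\gamma-jP$ is empty for all $j\ge1$.

Let $\gamma$ be split. Applying the first statement to $\gamma+P$ and the second to $\gamma$, we see that $\gamma+jP$ is empty for $j\ne0,1$. By (H1) the sets $I=\gamma\cap\cH$ and $I'=\gamma\cap(\cH-P)$ together represent all classes of $\gamma$ modulo $p_0v$. Neither $\gamma$ nor $\gamma+P$ is heavy, so each set has fewer than $p_0$ elements, and both are nonempty. By (H3) we have $I'-I\subset(0,p_0)v$, and (a) follows.

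(b) Let $\gamma'=(s',d')$ be the translate of $(s,L_s)$ by $z_1$ or by $-t_1$. By \eqref{heavy} the columns $\gamma'+P+jy$, $j\ge0$, are empty. So $d'>R_{s'+p_2}-p_1$, and $\gamma'$ is not split by (a). Hence $d'\ge L_{s'}$. This says that $L_s\ge L_{s+1}$ and $L_s+1\ge L_{s-1}$. Since $L_{s+N}=L_s-\delta_3$, we get $0\le\delta_3\le N$, that is $\delta_1,\delta_3\ge0$.

Now let $d=R_{s+1+p_2}-p_1$. By \eqref{heavy} with $H=z_1+jy$, the columns $(s,d-j)$, $j\ge0$, are empty. So $d<L_s$ and $(s,d)$ is not split, which gives $R_{s+1+p_2}\le R_{s+p_2}$.

(c) Suppose that $R_s-L_s>p_1+p_4$. Take $G,G+lv\in\cH$ in $(s,L_s)$ and $G',G'+l'v\in\cH$ in $(s,R_s)$ with $l,l'\ge p_0-1$, and write $G'-G=(0,m,n)$. As $G-G'-l'v$ does not satisfy (F1), we have $m\le p_1$. As $G'-G-lv$ does not satisfy (F2), we have $n\ge-p_4$. This contradicts $m-n>p_1+p_4$. Hence $R_s-L_s\le p_1+p_4$. Using $R_{s+N}=R_s-\delta_3$ and \eqref{Delta}, the number of split columns modulo $K$ is
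$$\sum_{s=0}^{N-1}(L_s-R_{s+p_2}+p_1-1)=\Delta+\sum_{s=0}^{N-1}(p_1+p_4-R_s+L_s),$$
which proves (c).
\end{proof}

\section{Main theorem}\label{main}

\subsection{The collection}

Assume \eqref{star}. For $p_1\le w\le p_1+p_4+1$ we define a set $A_w\subset[0,M)^2$. If $w<p_1+p_4$, put $e_n=\max(n,w-p_1)$ and
$$Q_w=\{(m,n):0\le n<p_4,\ e_n\le m<e_n+p_1\},\qquad A_w=Q_w+[0,p_0](1,1).$$
If $w\ge p_1+p_4$, put
$$A_w=\{(m,n):\ 0\le m-p_4<p_0+p_1,\ \ 0\le n<p_0+p_4,\ \ 0\le m-n<w\}.$$

\begin{lem}\label{planar}
The set $A_w$ meets exactly the diagonals $0\le m-n<w$, each in at least $p_0$ consecutive points. It contains $Q+[0,p_0](1,1)$ for some block $Q$, and none of its differences lies in $F$.
\end{lem}

\begin{proof}
For $w\ge p_1+p_4$ this is clear, with $Q=[p_4,p_4+p_1)\times[0,p_4)$. Let $w<p_1+p_4$. The values of $e_n-n$ for $0\le n<p_4$ are exactly $0,\dots,w-p_1$, which gives the first claim, and $Q_w$ is a block. Since $e_{n+1}-e_n\in\{0,1\}$, a difference $(m,n)$ of $Q_w$ has $n>-p_4$ and $m>\min(0,n)-p_1$. A difference of $A_w$ has the form $(m+j,n+j)$ with $j\ge-p_0$. The first inequality excludes (F2) and (F3), and the second excludes (F1).
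\end{proof}

Consider the linear function $f=Nd+\delta_3s$. On level $s$, the inequalities $0\le f<r$ define an interval $a_s\le d<a_s+w_s$, where $a_s=-\lfloor\delta_3s/N\rfloor$ and $w_s$ equals $\lfloor r/N\rfloor$ or $\lceil r/N\rceil$. Since $\delta_3\ge0$ and $\Delta\le0$, we have $p_1\le w_s\le p_1+p_4+1$.

\begin{df}
Let
$$Col=\{(s,\ m+a_s+sM,\ n+sM):\ 0\le s<N,\ (m,n)\in A_{w_s}\}.$$
\end{df}

\begin{prop}\label{suff}
The set $Col$ is compatible and full.
\end{prop}

\begin{proof}
We have $f(v)=f(K)=0$ and $f(P)=r$. On the generators $y,-u,z_i,-t_j$ of $S$ the function $f$ takes the nonnegative values $N,N,\delta_3,\delta_1$. So $\cI=\{f\ge0\}$, $\cJ=\{f<0\}$ is a cut with window $\{0\le s<N,\ 0\le f<r\}$. Lemma \ref{planar} gives (E1), (E2) and the first half of (E3). As $A_w\subset[0,M)^2$ and $a_s-a_{s+1}\le1$, differences of positive level have $m,n\ge0$. Proposition \ref{crit} applies.
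\end{proof}

\subsection{Necessity of the inequalities}

We now drop \eqref{star}. We assume instead that $B+C\ge2M$ and that $\cE$ is a compatible set with $p_0r+p_1p_4N$ elements.

\begin{lem}
Every difference of $\cE$ has level less than $N$.
\end{lem}

\begin{proof}
Suppose that a difference $D$ has $s(D)\ge N$. As $-D$ is acyclic, $D+K$ is not effective. Its level is nonnegative, so one of its coordinates $m,n$ is negative. Since $\delta_0,\delta_4\le-M$, the same coordinate of $D$ is less than $-M$. By Lemma \ref{coh}(b),(d) the class $D$ is not acyclic, a contradiction.
\end{proof}

After a twist we may therefore assume that $\cE$ lies in the levels $0\le s<N$.

\begin{lem}\label{Hholds}
The set $\cE$ satisfies (H1)--(H4).
\end{lem}

\begin{proof}
By Lemma \ref{gamma} and the bound on levels, the differences lying in $\Gamma$ are multiples of $p_0v$. Let $Q$ be the set of $E\in\cE$ such that $E+lp_0v\in\cE$ for some $l\ge1$. Then $\cE\setminus Q$ injects into $\Pic X/\Gamma$, so it has at most $p_0r$ elements.

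Suppose that distinct $E,E'\in Q$ satisfy $E-E'=ip_1y+jp_4u$. After exchanging them we may assume $i<0$ or $j<0$. Then $ip_1y+jp_4u-lp_0v$ is a difference for some $l\ge1$, and it is not acyclic by Theorem \ref{forb}. Hence $Q$ has at most $p_1p_4$ elements on each level.

Both bounds must be attained, which gives (H1) and (H2). If $G,G'\in\cH$ and $0\le s(G'-G)\le N$, then $G'-G$ equals $D$ or $D-K$ for a difference $D$, and it equals $D$ if the level is zero. So (H3) and (H4) follow from Lemma \ref{coh}.
\end{proof}

\begin{prop}\label{nec}
We have $\delta_1,\delta_3\ge0$. If moreover $B\ge M$ and $C\ge M$, then $\Delta\le0$.
\end{prop}

\begin{proof}
The first claim is Lemma \ref{structure}(b). If $\Delta>0$, there is a split column on a level $0\le s<N$. Take $G,\lambda$ as in Lemma \ref{structure}(a). If $s<p_3$, then $G+(\lambda-1)v$ and $G+\lambda v+P$ lie in $\cE$. If $s\ge p_3$, then $G$ and $G+(p_0-1)v+P+K=G-P'-v$ lie in $\cE$. So $P+v$ or $P'+v$ is acyclic. But $n(P+v)=1-C$ and $m(P'+v)\le-B$. For $B,C\ge M$ this contradicts Lemma \ref{coh}(b),(d).
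\end{proof}

Together these results give the following.

\begin{thm}\label{mainthm}
Let $X$ be a smooth, complete toric variety with Picard number three, of type $(p_0,\dots,p_4)$, and let $M=p_0+p_1+p_4$.
\begin{enumerate}[(a)]
\item If \eqref{star} holds, then for all $b_j,c_i$ the set $Col$ can be ordered into a full, strongly exceptional collection of line bundles.
\item If $p_4>p_1+p_2$ or $p_1>p_3+p_4$, and $\sum b_j+\sum c_i\ge2M$, then $X$ has no full, strongly exceptional collection of line bundles.
\item If $p_2p_3>(p_1+1)p_2+(p_4+1)p_3$, $\sum b_j\ge M$ and $\sum c_i\ge M$, then $X$ has no such collection either.
\end{enumerate}
In particular, Conjecture \ref{king} holds for all varieties of a given type if and only if the type satisfies \eqref{star}.
\end{thm}

\begin{proof}
Apply Propositions \ref{suff} and \ref{nec} and formula \eqref{rank}. In case (c) we have $p_2>1$, so the normalisation $c_1=0$ does not prevent $\sum c_i$ from being large.
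\end{proof}

\begin{rem}
The type $(1,k,1,k,k)$ satisfies \eqref{star}. So the Fano varieties of \cite[Section 5.1]{LM}, for which Bondal's construction contains no full, strongly exceptional collection when $k>32$, do have one.

All types of dimension at most three satisfy \eqref{star}. In dimension four exactly two types violate it, namely $(1,3,1,1,1)$ and $(1,1,1,1,3)$. They give counterexamples to Conjecture \ref{king} for all $b_1\ge10$.
\end{rem}

\section{Fano varieties}\label{sfano}

A Fano variety satisfies the first two inequalities of \eqref{star}, so only the case $\Delta>0$ remains. We treat it by cuts that have divided columns. Note that $\Delta>0$ implies $\delta_1,\delta_3>0$ by \eqref{Delta}.

\subsection{Collections from weighted words}

A \emph{weighted word} is an $N$-periodic sequence of letters $\sT$ and $\sZ$ with $N$-periodic integer weights. We require that a period contains $\delta_3$ letters $\sT$ and $\delta_1$ letters $\sZ$, has total weight $\delta_0$, and contains at most one negative weight.

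For an interval $U=[e,e')$ of positions let $\tau(U)$ and $\zeta(U)$ be the numbers of letters $\sT$ and $\sZ$ in it, and let $\omega(U)$ be its weight. Put
$$\alpha(U)=p_2-p_4-2-\zeta(U),\qquad\beta(U)=\tau(U)-p_4-2,$$
so that $|U|=p_2-\alpha(U)+\beta(U)$. We call $U$ \emph{critical} if $\alpha(U),\beta(U)\ge0$. Then $\zeta(U)<\delta_1$, so $|U|<N$, and we write $U^*=[e',e+N)$.

\begin{prop}\label{words}
Suppose that there is a weighted word such that:
\begin{enumerate}[(W1)]
\item any $p_2$ consecutive letters include at least $p_4+1$ letters $\sT$;
\item every critical interval $U$ satisfies
$$\omega(U)\ge\alpha(U)c-C,\qquad\omega(U^*)+\tau(U^*)\ge\beta(U)b-B.$$
\end{enumerate}
Then $X$ has a full, strongly exceptional collection of line bundles.
\end{prop}

\begin{proof}
Number the letters so that the negative weight, if any, is at position $N-1$. Define classes $q_s=(s,m_s,n_s)$, with $d_s=m_s-n_s$, as follows: $q_0=0$, the increment $m_{s+1}-m_s$ is the weight at position $s$, and $d_s-d_{s+1}$ is $1$ for the letter $\sT$ and $0$ for $\sZ$. Then $q_{s+N}=q_s-K$, and $m_s,n_s$ are nondecreasing for $0\le s<N$.

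\emph{The kinds of columns.} Declare $(s,d)$ right if $d\ge d_s-p_4$, left if $d\le d_{s+p_2}$, and divided otherwise. By (W1) no column is both left and right. The generators of $S$ change $(s,d)$ by $(0,1)$, $(1,0)$ or $(-1,1)$. Hence adding $S$ preserves right columns and subtracting $S$ preserves left columns. The column $(s,d)-P$ is left exactly when $d\le d_s+p_1$, in particular when $(s,d)$ is divided.

\emph{Dividing the columns.} Let $\gamma=(s,d)$ and $\gamma'=\gamma+H=(s',d')$ be divided, where $H\in S$. Put $\alpha=s(H)+d(H)$ and $\beta=d(H)$. Checking the generators of $S$ shows that $\alpha,\beta\ge0$, $m(H)\ge-\alpha c$ and $n(H)\le\beta b$. We have
$$d_{s'}-d_{s+p_2}\ge(d'+p_4+1)-(d-1)=\beta+p_4+2 .$$
So $U=[s',s+p_2)$ is nonempty and $\beta(U)\ge\beta$. Since $|U|=p_2-\alpha+\beta$, also $\alpha(U)\ge\alpha$. Thus $U$ is critical. We have $\omega(U)=m_{s+p_2}-m_{s'}$ and $\omega(U^*)+\tau(U^*)=n_{s'}+\delta_4-n_{s+p_2}$, so (W2) gives
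$$m_{s+p_2}+C+m(H)\ge m_{s'},\qquad n_{s+p_2}+C+n(H)\le n_{s'}+p_0+p_4 .$$
For fixed $\gamma'$, let $\mu(\gamma')$ be the minimum of the first left hand side and $\nu(\gamma')$ the maximum of the second, over all such pairs $(\gamma,H)$. The pair $(\gamma',0)$ is allowed. Hence every divided $\gamma=(s,d)$ satisfies
\begin{equation}\label{bounds}
m_s\le\mu(\gamma)\le m_{s+p_2}+C,\qquad n_{s+p_2}+C\le\nu(\gamma)\le n_s+p_0+p_4 .
\end{equation}
If $H\in S$ and $\gamma+H$ is also divided, then by construction
\begin{equation}\label{mono}
\mu(\gamma+H)\le\mu(\gamma)+m(H),\qquad\nu(\gamma+H)\ge\nu(\gamma)+n(H).
\end{equation}
On a divided column put
$$\gamma\cap\cI=\{m\ge\mu(\gamma),\ n<\nu(\gamma)\},\qquad\gamma\cap\cJ=\{n\ge\nu(\gamma),\ m<\mu(\gamma)+p_0\}.$$
These are adjacent intervals of lengths $\lambda=\nu(\gamma)-\mu(\gamma)+d$ and $p_0-\lambda$, where by \eqref{bounds}
$$0<d-d_{s+p_2}\le\lambda\le p_0+p_4+d-d_s<p_0 .$$
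The construction is invariant under $K$, and \eqref{mono} gives $\cI+S\subset\cI$ and $\cJ-S\subset\cJ$. So we have a cut.

\emph{The collection.} Let $\cE$ consist of the classes of the window of the form $q_s+(0,i,j)$ with $(i,j)$ in the rectangle $[0,p_0+p_1)\times[0,p_0+p_4)$. Monotonicity of $m_s$ and $n_s$ gives (E3). The columns with $-p_4\le i-j\le p_1$ lie in $\cW$ and meet the rectangle in at least $p_0$ consecutive points. They also give (E2), with the block $[0,p_1)\times[0,p_4)$.

Let $G=q_s+(0,i,j)$ be any other class of $\cW$. If $i-j<-p_4$, its column is divided, and \eqref{bounds} gives $i\ge0$ and $j<p_0+p_4$. If $i-j>p_1$, the column of $G-P\in\cJ$ is divided, and \eqref{bounds} gives $j\ge0$ and $i<p_0+p_1$. In both cases $(i,j)$ lies in the rectangle. So (E1) holds and Proposition \ref{crit} applies.
\end{proof}

\begin{cor}\label{balanced}
Suppose that $-K$ is nef, $\Delta>0$ and
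$$(\lceil\Delta/\delta_3\rceil-1)\,c\le C,\qquad(\lceil\Delta/\delta_1\rceil-1)\,b\le B .$$
Then $X$ has a full, strongly exceptional collection of line bundles.
\end{cor}

\begin{proof}
Take the word with $\tau([0,s))=\lfloor s\delta_3/N\rfloor$ and any nonnegative weights of sum $\delta_0$. Every interval satisfies $-N<N\tau(U)-\delta_3|U|<N$. The lower bound and \eqref{Delta} give (W1). The upper bound is equivalent to $\alpha(U)\delta_3+\beta(U)\delta_1<\Delta$. So for critical $U$ both right hand sides in (W2) are nonpositive.
\end{proof}

\begin{rem}
We have $\Delta<p_3\delta_1$. Hence, by Corollary \ref{balanced} and Theorem \ref{mainthm}, Conjecture \ref{king} holds in every dimension when $-K$ is nef, all $c_i$ vanish and all $b_j$ are equal.
\end{rem}

\subsection{Dimension at most 18}

\begin{prop}\label{low}
If $X$ is Fano and $\dim X\le18$, then $X$ has a full, strongly exceptional collection of line bundles.
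\end{prop}

\begin{proof}
By Theorem \ref{mainthm} we may assume $\Delta>0$. Then $i=p_2-p_4-1$ and $j=p_3-p_1-1$ are positive, and
\begin{gather*}
\Delta=ij-(p_1+1)(p_4+1),\qquad\delta_1=i+p_1+1,\qquad\delta_3=j+p_4+1,\\
\dim X=i+2j+2p_1+2p_4+B+C+\delta_0 .
\end{gather*}
Suppose that Corollary \ref{balanced} does not apply. As $b\le B$ and $c\le C$, we then have $B+C\ge1$, and $\Delta>2\delta_1$ or $\Delta>2\delta_3$. In particular $i+2j+2p_1+2p_4\le16$. Note that positive integers $x,x'$ with $xx'>8$ satisfy $x+2x'\ge9$.

If $\Delta>2\delta_1$, then $i(j-2)>(p_1+1)(p_4+3)\ge8$. So $i+2j\ge13$, which is impossible. Hence $\Delta>2\delta_3$, that is $(i-2)j>(p_1+3)(p_4+1)\ge8$. This forces $i+2j\in\{11,12\}$ and $p_1=p_4=1$, and leaves the cases
\begin{itemize}
\item $(p_2,p_3)=(9,4)$ or $(7,5)$, with $c\le2$;
\item $(p_2,p_3)=(10,4)$ or $(8,5)$, with $c\le1$.
\end{itemize}
Here $\delta_1=p_2$, $\delta_3=p_3$, $\alpha=p_2-3-\zeta$ and $\beta=\tau-3$.

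We use the words below, in which the signs mark the weights $\pm1$ and all other weights are zero. Their total weight is $1$. If $\delta_0>1$ we increase a positive weight, which preserves (W2). Call an interval \emph{minimal} if it begins and ends with $\sT$ and has $\tau=3$. The last column lists $(\alpha,\omega)$ for the minimal intervals, in the order of their first letters.
$$\begin{array}{c|l|l}
(p_2,p_3)&\text{period}&(\alpha,\omega)\\ \hline
(9,4)&\mathsf{T\,Z^-Z\,T\,ZZZ\,T^+Z\,T^+ZZZ}&(1,0),(2,2),(2,2),(1,0)\\
(7,5)&\mathsf{T^+Z\,T\,Z\,T^+ZZ\,T\,Z^-T\,ZZ}&(2,2),(1,1),(1,0),(1,0),(1,1)\\
(10,4)&\mathsf{T^+Z^-Z\,T^+ZZZ\,T\,ZZ\,T\,ZZZ}&(2,1),(2,1),(2,1),(2,1)\\
(8,5)&\mathsf{T^+Z^-Z\,T^+Z\,T\,ZZ\,T\,ZZ\,T\,Z}&(2,1),(2,1),(1,0),(2,1),(2,1)
\end{array}$$
An interval with at most one $\sT$ has length at most $6$, so (W1) holds.

Let $U$ be critical. It contains a minimal interval, so $\alpha(U)\le2$. If $U$ contains $\sZ^-$, it also contains some $\sT^+$, so $\omega(U)\ge0$. This proves the first inequality of (W2) when $\alpha(U)\le1$. If $\alpha(U)=2$, then $U$ is minimal, because no two letters $\sT$ are adjacent. The table gives $\omega(U)\ge c\ge2c-C$.

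The interval $U^*$ contains $3+\alpha(U)$ letters $\sZ$. The letter $\sZ^-$ lies in a run of at most two letters $\sZ$. So if $U^*$ contains it, then $U^*$ contains a $\sT$, and therefore $\omega(U^*)+\tau(U^*)\ge0$ always. Finally $\beta(U)\le1$. This is clear for $p_3=4$. For $p_3=5$ all runs have length at most two, so $U^*$ contains a $\sT$. The second inequality of (W2) follows, and Proposition \ref{words} applies.
\end{proof}

\subsection{Examples in dimension at least 19}

For $k\ge10$ let $X$ be the variety of type $(6,1,k,4,1)$ with $c_k=2$ and all other parameters zero. It has dimension $k+9$. It is Fano, since $(\delta_0,\delta_1,\delta_3,\delta_4)=(1,k,4,5)$. We have
\begin{gather*}
N=k+4,\qquad\Delta=2k-8,\qquad-K=(N,1,5),\qquad P=(k,-1,-2),\\
F=\{(m,n):\min(m,n)\le-7\}.
\end{gather*}
Suppose that $\cE$ is a compatible set with $\operatorname{rk}K_0(X)=6r+N$ elements, and let $\cH=\cE+\Z K$. This time $\cE$ may occupy more than $N$ levels. We write $G\le G'$ if $m(G)\le m(G')$ and $n(G)\le n(G')$. A \emph{corner} is a class $q\in\cH$ with $q+6v\in\cH$.

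\begin{lem}\label{corners}
The set $\cE$ satisfies (H1)--(H4). Each level $s$ has exactly one corner $q_s=(s,m_s,n_s)$, and every $G\in\cH$ of that level satisfies $q_s\le G\le q_s+6v$. The inequality $m_{s+1}<m_s$ holds for at most one $s$ modulo $N$.
\end{lem}

\begin{proof}
A class with $s\ge0$ and $\min(m,n)\ge-2s$ is a nonnegative combination of $z_k,y,u$, so it is effective. By Lemma \ref{coh}(b), if $D$ is a difference of level at least $N$, then $D+K=(s,m,n)$ satisfies
\begin{equation}\label{high}
-6\le\min(m,n)<-2s .
\end{equation}
In particular all differences have level at most $N+2$, and no nonzero multiple of $K$ is a difference. So each $G\in\cH$ is uniquely $E-\kappa(G)K$ with $E\in\cE$ and $\kappa(G)\in\Z$.

Let $G,G'\in\cH$ with $s(G')\ge s(G)$. If $\kappa(G')=\kappa(G)$, then $G'-G$ is a difference. If $\kappa(G')<\kappa(G)$, the bound on levels forces $G'-G=D+K$ with $D$ as in \eqref{high}. Therefore
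\begin{align}
\kappa(G')\le\kappa(G)\ &\Longrightarrow\ G'\ge G-6v,\label{k1}\\
G'\ge G\ &\Longrightarrow\ \kappa(G')\ge\kappa(G).\label{k2}
\end{align}
Let $q$ be a corner and let $G\in\cH$ have $s(G)\ge s(q)$. By \eqref{k2} we have $\kappa(q+6v)\ge\kappa(q)$, and by \eqref{k1}
\begin{equation}\label{k3}
G\ge q\quad\text{or}\quad\kappa(G)>\kappa(q+6v).
\end{equation}
In both cases $\kappa(G)\ge\kappa(q)$. If $s(G)=s(q)$, then \eqref{k1} now gives $G\le q+6v$. Then \eqref{k2} gives $\kappa(G)\le\kappa(q+6v)$, and \eqref{k3} gives $G\ge q$. In particular each level has at most one corner.

By Lemma \ref{gamma} and the bound on levels, a nonzero difference lying in $\Gamma$ is, up to sign, $6iv$ or $P+P'+6iv$. In the first case $i=\pm1$. In the second case \eqref{high} gives $i=0$. So such a difference is congruent to $\pm6v$ modulo $K$. Hence the fibres of $\cE\to\Pic X/\Gamma$ have at most two elements, and each fibre with two elements gives a corner in its own coset of $\Gamma$. There are at most $N$ corners modulo $K$, so $|\cE|\le6r+N$. Equality holds, so the map is surjective and every level has a corner. This gives (H1), (H2) and (H4).

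If $G,G'\in\cH$ and $k-1\le s(G'-G)\le k+1=N-3$, the bound on levels shows that $G'-G$ equals $D$ or $D-K$ for a difference $D$. Lemma \ref{coh}(a) gives (H3).

Finally, the sequence $\kappa(q_s)$ is nondecreasing and $\kappa(q_{s+N})=\kappa(q_s)+1$. By \eqref{k3} it increases whenever $m_{s+1}<m_s$.
\end{proof}

\begin{prop}\label{example}
The variety $X$ has no compatible set with $\operatorname{rk}K_0(X)$ elements.
\end{prop}

\begin{proof}
We keep the notation above and apply Lemma \ref{structure}. Fix $d$. As $L_s$ and $R_s$ are nonincreasing, the levels $s$ for which $(s,d)$ is split form an interval, which we call the \emph{row} of $d$. For $s$ in the row take $G_s,\lambda_s$ as in Lemma \ref{structure}(a), and put $\mu_s=m(G_s)$.

Suppose that $s$ and $s+1$ lie in the row. Take $G\in\cH$ in the column $(s,d)$ and $G'\in\cH-P$ in the column $(s+1,d)$. Then $G'-G=z_i+jv$ with $j=m(G')-m(G)+c_i$, and (H3) gives $0<j<6$. We apply this to the smallest value of $m(G')-m(G)$ with $c_1=0$, and to the largest value with $c_k=2$. We obtain
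$$\mu_{s+1}+\lambda_{s+1}\ge\mu_s+\lambda_s,\qquad\mu_{s+1}\le\mu_s-2 .$$
So $\lambda_{s+1}\ge\lambda_s+2$. Since $1\le\lambda_s\le5$, a row has at most three elements. Translation by $K$ changes $d$ by $4$, so there are at most $12$ split columns modulo $K$. By Lemma \ref{structure}(c) we have $2k-8\le12$. Hence $k=10$, $N=14$, every row has three elements, and $R_s-L_s=2$ for all $s$. Put $d_s=m_s-n_s$. Heavy columns have $|d-d_s|\le1$ by Lemma \ref{corners}, so $L_s=d_s-1$ and $R_s=d_s+1$.

Let $\{a,a+1,a+2\}$ be the row of $d$. The class $G_a+5v+P\in\cH$ has level $a+10$, so $\mu_a+4\le m_{a+10}+6$. Therefore
$$m_{a+16}-1=m_{a+2}\le\mu_{a+2}\le\mu_a-4\le m_{a+10}-2 .$$
Thus $m_{s+1}<m_s$ for some $s\in[a+10,a+16)$. As $(a,d)$ and $(a+2,d)$ are split, this $s$ satisfies
$$d-2\le d_{a+2}-4=d_{a+16}\le d_s\le d_{a+10}\le d-1 .$$
Taking $d=0$ and $d=2$ we obtain two such levels $s$ for which the values $d_s$ are different modulo $4$. These levels are different modulo $N$, contrary to Lemma \ref{corners}.
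\end{proof}

Propositions \ref{low} and \ref{example}, together with \cite{CM1} for three primitive collections, prove the following.

\begin{thm}\label{fanothm}
Every smooth toric Fano variety with Picard number three and dimension at most $18$ has a full, strongly exceptional collection of line bundles. In every dimension at least $19$ there is a smooth toric Fano variety with Picard number three that has no such collection.
\end{thm}

\end{document}
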